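\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{mathtools}
\usepackage[capitalize]{cleveref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\maj}{\mathfrak{M}}
\newcommand{\mnr}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title{Counting 4-d gauge theories: most anomaly-free product representations are chiral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The anomaly-free $m$-fold products of irreducible representations of $\su_n$ correspond to rational points in a region of a cubic hypersurface. Gripaios and Le Nguyen Nguyen showed that the hypersurface is rational, conjectured that the region is contractible, and argued that chiral products of bounded size $B$ are rare compared with non-chiral ones. Here we prove the conjecture, by showing that the region is diffeomorphic to $\R^{m(n-1)-2}$ for every $m$ and $n$, and we show that the rarity is an accident of low dimension. Whenever $m\lfloor (n-1)/2\rfloor\geq 4$, all but a vanishing fraction of the anomaly-free products are chiral. Except in one case, where we determine only the exponent, their number is asymptotic to $cB^{m(n-1)-3}$ with $c>0$, and they are equidistributed. The hardest cases are binary products of $\su_5$ and irreducible representations of $\su_9$, which lead to smooth non-diagonal cubic forms in only eight variables. We treat these unconditionally, using a version of the circle method whose denominators factorize. Only two pairs $(n,m)$ remain for which we cannot say whether chiral products are rare.}

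\begin{document}
\maketitle
\flushbottom

\section{Introduction \label{sec:intro}}

The fermions of a four-dimensional gauge theory must carry an anomaly-free representation of the gauge Lie algebra, and they are naturally light only if that representation is chiral. One would therefore like to know how plentiful the representations with both properties are. Following work on $\mathfrak u_1$ \cite{CDF,AGT}, Gripaios and Le Nguyen Nguyen brought arithmetic geometry to bear on this question, first for irreducible representations (irreps) \cite{GL1} and then for tensor products of $m$ irreps \cite{GL2}. The problem reduces to $\su_n$ with $n\geq3$. There the anomaly-free products correspond to rational points in the \emph{ordered region} of a cubic hypersurface $V_{n,\otimes m}$ in
\begin{equation}
N:=m(n-1)
\end{equation}
homogeneous variables. The main result of \cite{GL2} is that this hypersurface is rational, so that the points can be parameterized and are dense in the region.

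Two questions were left open. One concerns the shape of the region, which was conjectured to be contractible; this was known for $m=1$ \cite{GL1}. The other concerns the number of products whose Dynkin labels are bounded by $B$. For $(n,m)=(5,1)$ and $(3,2)$, it was deduced in \cite{GL2} from a theorem of Heath-Brown \cite{HB97} that the chiral ones are rare, meaning that they form a fraction of the total that tends to zero. Manin's conjecture \cite{FMT} was invoked to suggest that the same holds in general.

Here we prove that the region is diffeomorphic to $\R^{N-2}$, and we find that the answer to the second question is almost always the opposite of the one suggested. It is governed by the integer
\begin{equation}
\chi:=m\lfloor (n-1)/2\rfloor ,
\end{equation}
which is the number of linear conditions needed to make every factor self-dual. A random product is non-chiral with probability of order $B^{-\chi}$, while a cubic form should vanish with probability of order $B^{-3}$. We prove that chiral products do indeed dominate whenever $\chi\geq4$. \Cref{tab:census} gives the full picture. There is no conflict with Manin's conjecture, which refers to the anticanonical height. On a smooth $V_{n,\otimes m}$ that height is the $(N-3)$-th power of the size of the labels, so the nearly linear growth used in \cite{GL2} is predicted only for surfaces.

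\begin{table}[t]
\caption{\label{tab:census} The number of anomaly-free $m$-fold products of irreps of $\su_n$ with labels at most $B$. The third column gives the order of magnitude, and $c>0$ depends on $(n,m)$. The rows with $\chi\leq2$ follow from earlier work or from the divisor bound.}
\centering
\begin{tabular}{llll}
$\chi$ & $(n,m)$ & non-chiral & chiral \\ \hline
\rule{0pt}{3ex}$1$ & $(3,1)$, $(4,1)$ & $B$, $B^2$ & none\\ \hline
\rule{0pt}{3ex}$2$ & $(3,2)$, $(5,1)$ & $B^2$ & $\ll B^{4/3+\eps}$\\
 & $(6,1)$ & $B^3$ & $\ll B^{2+\eps}$\\
 & $(4,2)$ & $B^4$ & $\ll B^{3+\eps}$\\ \hline
\rule{0pt}{3ex}$3$ & $(3,3)$, $(7,1)$ & $B^3$ & open\\
 & $(8,1)$ & $B^4$ & $\gg B^4$\\
 & $(4,3)$ & $B^6$ & $\sim cB^6$\\ \hline
\rule{0pt}{3ex}$\geq4$ & $(3,4)$ & $B^4$ & $\gg B^5$ and $\ll B^{5+\eps}$\\
 & all others & $B^{N-\chi}$ & $\sim cB^{N-3}$
\end{tabular}
\end{table}

Our tool for counting is the circle method. When $N\geq9$ we claim no novelty in its use. Indeed, for $m=1$ the equations consist of a diagonal cubic and a linear form in $n$ variables, and Br\"udern and Robert \cite{BR} and Wooley \cite{Woo} obtained asymptotic formul\ae\ for such systems when $n\geq10$. But to reach the threshold $\chi=4$ we must deal with three cases having $N=8$. For general smooth cubic forms, the unconditional theory of Heath-Brown \cite{HB83} and Hooley \cite{Hoo88} stops at nine variables, and Hooley's extension to eight \cite{Hoo14} assumes a Riemann hypothesis for Hasse--Weil $L$-functions. For $(3,4)$ we go no further than Br\"udern and Wooley \cite{BW98}, who found the exponent of growth for sums of four binary cubic forms. For $(9,1)$, Wooley's ninth moment estimate \cite{Woo}, recently extended to general coefficients by Maldague \cite{Mal}, just fails to give an asymptotic formula.

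The case $(5,2)$ is harder still. Its equations involve ten cubes, arranged in two blocks of five that each sum to zero, and even square-root cancellation in each of the ten Weyl sums would give an error as large as the main term. For blocks of sizes six and four, the minor arcs really do contribute that much \cite{BW19}. As far as we know, the asymptotic formul\ae\ that we obtain for $(5,2)$ and $(9,1)$ have not appeared before.

The idea is to use positivity to replace the usual dissection of the circle by Jutila's overlapping arcs \cite{Jut}, whose denominators we are free to choose. We take products of three primes. Two applications of Poisson summation, with the Cauchy--Schwarz inequality in between, then return us to the original problem in a smaller box, with a net gain. Factorable denominators were used in Jutila's method by Munshi \cite{Mun}, passing to a smaller problem by Poisson summation is familiar from Heath-Brown's quadratic large sieve \cite{HB95}, and Wang \cite{Wan} showed that a conjectural large sieve can replace the Riemann hypothesis for diagonal cubic forms. What we add is an unconditional estimate of this kind, valid outside a set small enough to be handled by Wooley's bounds.

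We proceed as follows. \Cref{sec:gen} states the results precisely and collects the standard tools. \Cref{sec:bin5} treats binary products of $\su_5$ in detail, and \cref{sec:more} treats the other products. \Cref{sec:top}, which can be read independently of the counting, determines the topology of the ordered region. We close in \cref{sec:pheno} with the consequences for phenomenology.

\section{Generalities of counting product representations \label{sec:gen}}

We label an irrep of $\su_n$ by $q=(q_1,\dots,q_{n-1})$, where the positive integers $q_i$ exceed the Dynkin labels by one. The conditions
\begin{equation}\label{eq:sigma}
\sigma_i-\sigma_{i+1}=nq_i,\qquad \sigma_1+\dots+\sigma_n=0
\end{equation}
define $n$ linear forms $\sigma_i(q)$ with integer coefficients, and we put $F_n(q):=\sum_i\sigma_i(q)^3$. The product of the irreps $q^1,\dots,q^m$ is anomaly-free if and only if \cite{BG,Oku,GL2}
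\begin{equation}\label{eq:ano}
F_n(q^1)+\dots+F_n(q^m)=0.
\end{equation}
This equation defines $V_{n,\otimes m}$. The ordered region consists of the real points having a representative with every $q^j_i>0$. By `the number of products' we mean the number of ordered $m$-tuples $(q^1,\dots,q^m)$. We will prove the following.
\begin{enumerate}
\item For all $n\geq3$ and $m\geq1$, the ordered region is diffeomorphic to $\R^{N-2}$.
\item Suppose that $\chi\geq4$ and $(n,m)\neq(3,4)$, and let $\mathcal B\subseteq(0,1]^N$ be a product of intervals. As $B\to\infty$, the number of chiral anomaly-free products with labels in $B\mathcal B$ is
\begin{equation}\label{eq:main}
\bigl(\mathfrak S\,\mathfrak J(\mathcal B)+o(1)\bigr)B^{N-3}.
\end{equation}
Here $\mathfrak S>0$ depends only on $(n,m)$, and $\mathfrak J(\mathcal B)$ is the density at zero of the values taken on $\mathcal B$ by the left-hand side of \cref{eq:ano}. It is positive whenever the interior of $\mathcal B$ contains a real solution, as it does for $\mathcal B=(0,1]^N$.
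\item The remaining estimates in \cref{tab:census} hold.
\end{enumerate}
The second statement strengthens the density proved in \cite{GL2} to equidistribution.

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. The notation $f\ll g$ means $f=O(g)$. Statements involving $\eps$ hold for every $\eps>0$, with constants that may depend on $\eps$, $n$ and $m$. A star on a sum over $a$ restricts it to residues coprime to the denominator. Our counting rests on four facts.

The first is that non-chiral products are easy to count. Duality reverses the order of the $q_i$ and changes the sign of $F_n$. By a theorem of Rajan \cite{Raj}, a tensor product of non-trivial irreps of a simple Lie algebra determines its factors up to order.\footnote{So each isomorphism class is counted at most $m!$ times, and no order of magnitude in \cref{tab:census} depends on our use of ordered tuples.} A product is therefore non-chiral precisely when its factors can be sorted into self-dual irreps and dual pairs. A self-dual irrep has $\lfloor n/2\rfloor$ free labels and a dual pair has $n-1\leq2\lfloor n/2\rfloor$. Hence the number of non-chiral products has order $B^{m\lfloor n/2\rfloor}=B^{N-\chi}$. In particular, we may drop the word `chiral' when proving \cref{eq:main}.

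The second is that the count is controlled by sums in one variable. Call $w(y)=w_1(y_1)\cdots w_{n-1}(y_{n-1})$ a \emph{weight} if each $w_i:\R\to[0,1]$ vanishes outside $[-2,2]$ and has total variation at most $2$. The indicator function of a box in $(0,1]^{n-1}$ is a weight. Put
\begin{equation}
T_w(\alpha):=\sum_{q\in\Z^{n-1}}w(q/B)\,e(\alpha F_n(q)),
\end{equation}
so that $\int_0^1T_{w^1}\cdots T_{w^m}\,d\alpha$ is a weighted count of the solutions of \cref{eq:ano}. Put also
\begin{equation}
f(\alpha,\beta):=\sum_{|x|\leq X}e(\alpha x^3+\beta x),\qquad M_k(\alpha):=\int_0^1|f(\alpha,\beta)|^k\,d\beta .
\end{equation}
Then for any $X\geq n^2B$ we have, uniformly in the weight,
\begin{equation}\label{eq:dom}
|T_w(\alpha)|\ll X^\eps M_n(\alpha).
\end{equation}
To see this, let $K_i(t)=\sum_kw_i(k/B)e(-nkt)$. Summation by parts gives $K_i(t)\ll\min(X,\|nt\|^{-1})$, so $\int_0^1|K_i|\ll\log X$. All the $\sigma_i$ occurring in $T_w$ satisfy $|\sigma_i|\leq X$, so \cref{eq:sigma} and orthogonality give
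\begin{equation}
T_w(\alpha)=\int_{[0,1]^{n-1}}\prod_{i=1}^{n-1}K_i(t_i)\int_0^1\prod_{i=1}^nf(\alpha,\beta+t_i-t_{i-1})\,d\beta\,dt,
\end{equation}
where $t_0=t_n=0$. H\"older's inequality now gives \cref{eq:dom}. The same proof applies if we use $\sigma_1,\dots,\sigma_{n-1}\in\Z$ as the summation variables in place of the $q_i$. Unless stated otherwise, we take $X=n^2B$.

The third is that good bounds for the $M_k$ are known. Let the \emph{major arcs} $\maj\subset\R/\Z$ consist of the $\alpha$ with $|d\alpha-a|\leq X^{-2}$ for some coprime integers $a$ and $d$ with $1\leq d\leq X$. The \emph{minor arcs} $\mnr$ are the complement. Put $\Psi(\alpha)=(d+X^3|d\alpha-a|)^{-1}$ on $\maj$ and $\Psi(\alpha)=X^{-1}$ on $\mnr$. Then
\begin{gather}
|f(\alpha,\beta)|\ll X^{1+\eps}\Psi(\alpha)^{1/4},\qquad M_4(\alpha)\ll X^{3+\eps}\Psi(\alpha),\label{eq:point}\\
\int_0^1M_6\ll X^{3+\eps},\qquad \int_0^1M_8\ll X^{13/3+\eps},\qquad\int_\mnr M_{12}\ll X^{7+\eps}.\label{eq:mom}
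\end{gather}
The first bound is Weyl's inequality and the third is due to Hua. All five can be found in \cite{Woo}: see eqs.~(1.1), (2.4) and (2.5), Lemma~2.2 and Theorems~1.1 and~2.1 there.\footnote{They are stated for the sum $g$ over $1\leq x\leq X$, and carry over because $|f|\leq1+2|g|$.} Since $M_3^2\leq M_2M_4$ and $M_2\ll X$, \cref{eq:point} implies
\begin{equation}\label{eq:Mn}
M_n\ll X^{n-1+\eps}\Psi^{\tau_n},\qquad\text{where }\tau_3=\tfrac12\text{ and }\tau_n=\tfrac n4\text{ for }n\geq4.
\end{equation}
The part of $\maj$ on which $R\leq\Psi^{-1}<2R$ has measure $O(R^2X^{-3})$, so that
\begin{equation}\label{eq:prune}
\int_{\maj\cap\{\Psi\leq1/R\}}\Psi^\tau\ll X^{-3+\eps}R^{2-\tau}\qquad(\tau\geq2,\ R\geq1).
\end{equation}
On $\mnr$ we have $M_4\ll X^{2+\eps}$, and on $\maj$ we have $M_4M_6\ll X^{8+\eps}\Psi^{5/2}$. With \cref{eq:mom,eq:prune}, this gives
\begin{equation}\label{eq:M5}
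\int_0^1M_5^2\leq\int_0^1M_4M_6\ll X^{5+\eps}.
\end{equation}

The fourth is that the major arcs give the expected main term whenever $m\tau_n>2$. This condition holds in all the cases of statement~2, and for $(4,3)$. The argument is standard \cite{Bir,Dav}. Put
\begin{equation}
G(a,d):=d^{1-n}\sum_{q\bmod d}e\bigl(aF_n(q)/d\bigr),\qquad I_w(\gamma):=\int w(y)\,e(\gamma F_n(y))\,dy .
\end{equation}
Splitting into residue classes gives, for $d\leq B$,
\begin{equation}\label{eq:approx}
T_w(a/d+\gamma B^{-3})=B^{n-1}\bigl\{G(a,d)I_w(\gamma)+O\bigl(d(1+|\gamma|)/B\bigr)\bigr\}.
\end{equation}
Compare this with \cref{eq:dom,eq:Mn}, first with $\gamma=0$ and $B$ a large fixed power of $d$, and then with $d=1$ and $B$ a large fixed power of $2+|\gamma|$. We find that $G(a,d)\ll d^{-\tau_n+\eps}$ for $(a,d)=1$, and that $I_w(\gamma)\ll(1+|\gamma|)^{-\tau_n+\eps}$ uniformly in $w$. Hence
\begin{equation}
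\mathfrak S:=\sum_{d\geq1}\sideset{}{^*}\sum_{a}G(a,d)^m\qquad\text{and}\qquad\mathfrak J:=\int_\R I_{w^1}\cdots I_{w^m}\,d\gamma
\end{equation}
converge absolutely. Now use \cref{eq:approx} where $\Psi>B^{-1/4}$, which costs $O(B^{N-3-1/4})$, and use \cref{eq:prune} on the rest of $\maj$. Completing the sum and the integral, we get
\begin{equation}\label{eq:major}
\int_\maj T_{w^1}\cdots T_{w^m}\,d\alpha=\mathfrak S\mathfrak J B^{N-3}+O(B^{N-3-\delta})
\end{equation}
for some $\delta>0$.

By dominated convergence, $\mathfrak J$ is continuous under $L^1$ convergence of the weights. By Fourier inversion, for a box it is the density described in statement~2. As for positivity, the gradient of $F_n$ vanishes only if all the $\sigma_i^2$ are equal, which is impossible when $n\geq3$ and the $\sigma_i$ are distinct. So every ordered solution is non-singular, and $\mathfrak J(\mathcal B)>0$ if one lies in the interior of $\mathcal B$. The trivial representation, with every $q_i^j=1$, is such a solution up to scale for $\mathcal B=(0,1]^N$. It is also a non-singular $p$-adic solution for every $p$, whence $\mathfrak S>0$ \cite{Dav}.

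By H\"older's inequality, statement~2 is thus reduced to showing that
\begin{equation}\label{eq:goal}
\int_\mnr|T_w|^m\,d\alpha=o(B^{N-3}).
\end{equation}
It is enough to do this for each fixed \emph{smooth} weight. Indeed, the indicator function of a box lies between smooth weights that are arbitrarily close in $L^1$, and the weighted count is monotone in the weights.

\section{Binary products of $\su_5$ \label{sec:bin5}}

For $(n,m)=(5,2)$, \cref{eq:M5} misses \cref{eq:goal} by a factor $X^\eps$. No better bound on the moments can help, because $M_5^2\geq M_2^5\gg X^5$ for every $\alpha$. We will instead prove an estimate that is valid on most of the circle. We need it twice, once for $(5,2)$ itself and once for $(8,1)$, where it improves the bound for $M_8$ enough to control the part of the circle that is left over.

\subsection{An estimate on most of the circle}

Let $F$ be one of the following cubic forms in $N$ variables, with the exponent $\kappa$ shown:
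\begin{align}
(n,m)=(8,1):&\quad F(x)=x_1^3+\dots+x_7^3-(x_1+\dots+x_7)^3,&&N=7,\quad\kappa=\tfrac{13}3;\\
(n,m)=(5,2):&\quad F(x)=F_5(x')+F_5(x''),&&N=8,\quad\kappa=5.
\end{align}
In either case $F$ is a sum of cubes of $mn$ linear forms $\sigma$, arranged in $m$ blocks of length $n$ that each sum to zero. Modulo a prime $p>7$, these are the only linear relations among the $\sigma$. The forms have two further properties.

\emph{(i) For primes $p>7$, integers $a$ with $p\nmid a$, and all $c\in\Z^N$, we have}
\begin{equation}\label{eq:del}
\sum_{x\bmod p}e\bigl((aF(x)+c\cdot x)/p\bigr)\ll p^4 .
\end{equation}
For $(8,1)$, we detect the linear relation with additive characters. The sum becomes an average of products of eight cubic sums in one variable, each at most $2p^{1/2}$ by Weil's bound. For $(5,2)$, we use Deligne's theorem \cite[Th\'eor\`eme~8.4]{Del}: if a polynomial of degree $k$ prime to $p$ in $N$ variables has non-singular leading form, its exponential sum is at most $(k-1)^Np^{N/2}$. At a singular point of $F$, the five $\sigma$ in a block would all equal $\pm t$ for some $t$. They sum to zero and five is odd, so $t=0$. Hence the theorem applies.

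\emph{(ii) For each $Y\geq2$ there is a trigonometric polynomial $H_Y\geq0$, of degree $O(Y^3)$ and with $\int_0^1H_Y\ll Y^{\kappa+\eps}$, such that}
\begin{equation}\label{eq:H}
\sum_{x\in\Z^N}v(x/Y')\,e(\alpha F(x))\ll Y^\eps H_Y(\alpha)
\end{equation}
\emph{whenever $Y'\leq Y$ and $v$ is a product of $m$ weights.} By \cref{eq:dom,eq:mom,eq:M5}, we can take $H_Y=M_8$ and $H_Y=M_4M_6$ respectively, formed with $X=n^2Y$.

The estimate is as follows. \emph{Let $W$ be a fixed smooth function of compact support on $\R^N$, and suppose that}
\begin{equation}
S(\alpha):=\sum_{x\in\Z^N}W(x/X)\,e(\alpha F(x))
\end{equation}
\emph{is non-negative for all $\alpha$. Let $Q$ and $D$ be fixed powers of $X$ with $X^{8/5}\leq Q\leq X^2$ and $1<D\leq X^{1/10}$. Then there is a set $\mathcal E\subset\R/\Z$, with complement $\mathcal E^c$, such that}
\begin{equation}\label{eq:key}
|\mathcal E|\ll X^{3+\eps}Q^{-2},\qquad\int_{\mathcal E^c}S\ll X^\eps D^4\bigl\{(X/D)^\kappa+(Q/D)^{(N-2)/2}\bigr\}.
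\end{equation}
The gain comes from the fact that $\kappa>4$ in both cases.

\subsection{Proof of the estimate}

\paragraph{Covering the circle.} Put $P=(Q/D)^{1/2}$ and $Y=X/D$. Let $\mathcal D$ be the set of products $d=p_1p_2\ell$ of primes
\begin{equation}
p_1\in(P,2P],\qquad p_2\in(2P,4P],\qquad\ell\in(D,2D].
\end{equation}
For large $X$ these ranges are disjoint, and $Q<d\leq16Q$. The number of reduced fractions in $\R/\Z$ with denominator in $\mathcal D$ is $L\gg Q^{2-\eps}$. Following Jutila \cite{Jut}, let $\nu(\alpha)$ be $X^3/(2L)$ times the number of these fractions within $X^{-3}$ of $\alpha$, so that $\int_0^1\nu=1$.

Write $R_d(k)=\sum_a^*e(ak/d)$ for Ramanujan's sum. Since $|R_d(k)|\leq\sum_{r\mid(d,k)}r$, we have $\sum_{d\in\mathcal D}|R_d(k)|\ll Q|k|^\eps$ for $k\neq0$. The $k$-th Fourier coefficient of $\nu$ is therefore $O(QL^{-1}|k|^\eps\min(1,X^3/|k|))$, and Parseval's identity gives
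\begin{equation}
\int_0^1|\nu-1|^2\ll X^{3+\eps}Q^{-2}.
\end{equation}
So $\mathcal E:=\{\nu<1/2\}$ satisfies the first bound in \cref{eq:key}. Because $S\geq0$,
\begin{equation}\label{eq:Sigma}
\int_{\mathcal E^c}S\leq2\int_0^1S\nu\leq\frac2L\sup_{|\theta|\leq X^{-3}}\Sigma(\theta),\qquad\Sigma(\theta):=\sum_{d\in\mathcal D}\sum_{x\in\Z^N}W_\theta(x/X)R_d(F(x)).
\end{equation}
Here $W_\theta(y)=W(y)e(\theta X^3F(y))$, each of whose derivatives is bounded uniformly in $\theta$.

\paragraph{Separating the primes.} Poisson summation gives
\begin{equation}
\Sigma(\theta)=X^N\sum_{d\in\mathcal D}\sum_{c\in\Z^N}\widehat W_\theta(Xc/d)\,s_d(c),\qquad s_d(c):=d^{-N}\sum_{x\bmod d}R_d(F(x))\,e(c\cdot x/d).
\end{equation}
Since $F$ is homogeneous and $R_d(uk)=R_d(k)$ for units $u$ modulo $d$, the sums $s_d(c)$ are real and, by the Chinese remainder theorem, multiplicative in $d$. Fix a small $\eta>0$ and put
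\begin{equation}
Z:=X^\eta Q/X=X^\eta P^2/Y .
\end{equation}
The terms with $\max_i|c_i|>Z$ contribute $O(1)$, because $\widehat W_\theta$ decays rapidly.

As a function of $\log d$, the quantity $\widehat W_\theta(Xc/d)$ has derivatives that are bounded uniformly in $c$, and $\log(d/Q)$ lies in a fixed interval. Multiplying by a smooth cutoff and applying Fourier inversion, we can write
\begin{equation}
\widehat W_\theta(Xc/d)=\int_\R\omega(t,c)\,d^{\,it}\,dt\quad(d\in\mathcal D),\qquad\omega(t,c)\ll(1+t^2)^{-1}.
\end{equation}
The sum over $d$ now factorizes into sums over $p_1$, $p_2$ and $\ell$. By \cref{eq:del}, we have $\sum_\ell|s_\ell(c)|\ll D^{6-N}$. To the other two factors we apply the Cauchy--Schwarz inequality in $c$, obtaining
\begin{equation}\label{eq:CS}
\Sigma(\theta)\ll1+X^ND^{6-N}\sup\mathcal V,\qquad\mathcal V:=\sum_{c\in\Z^N}\psi(c/Z)\Bigl|\sum_pp^{it}s_p(c)\Bigr|^2 .
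\end{equation}
The supremum is over $t\in\R$ and over the two ranges $(P,2P]$ and $(2P,4P]$ for the prime $p$. The even function $\psi\geq0$ is chosen so that $\psi\gg1$ on $[-1,1]^N$ and so that $\widehat\psi$ is a product of smooth weights supported in $[-1,1]^N$.\footnote{Take $\widehat\psi(y)=\prod_i(\phi*\phi)(y_i)$, where $\phi\geq0$ is a sufficiently small even bump function supported in $[-1/8,1/8]$.} We expand the square in $\mathcal V$ and apply Poisson summation a second time.

\paragraph{Distinct primes.} For $p\neq p'$ we have $s_ps_{p'}=s_{pp'}$, and
\begin{equation}
\sum_c\psi(c/Z)s_{pp'}(c)=\Bigl(\frac Z{pp'}\Bigr)^N\sideset{}{^*}\sum_{a}\sum_{x\in\Z^N}\widehat\psi\Bigl(\frac{Zx}{pp'}\Bigr)e\Bigl(\frac{aF(x)}{pp'}\Bigr).
\end{equation}
The inner sum is of the original type, in a box of size $pp'/Z\leq16Y$. By \cref{eq:H}, it is $O(Y^\eps H_{16Y}(a/pp'))$. As the unordered pair $\{p,p'\}$ and the numerator $a$ vary, the fractions $a/pp'$ are distinct, with spacing $\gg P^{-4}$.

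A non-negative trigonometric polynomial is the squared modulus of a trigonometric polynomial, by the Fej\'er--Riesz theorem. The large sieve inequality \cite[Theorem~7.7]{IK} therefore gives
\begin{equation}
\sum_{p\neq p'}\sideset{}{^*}\sum_aH_{16Y}(a/pp')\ll(P^4+Y^3)\int_0^1H_{16Y}\ll P^4Y^{\kappa+\eps},
\end{equation}
where we used $P^4=Q^2/D^2\geq Y^3$. So the terms with $p\neq p'$ contribute
\begin{equation}\label{eq:off}
O\bigl(X^{N\eta+\eps}P^4Y^{\kappa-N}\bigr)
\end{equation}
to $\mathcal V$.

\paragraph{Equal primes.} Here we find
\begin{equation}\label{eq:diag0}
\sum_c\psi(c/Z)s_p(c)^2=\frac{Z^N}{p^{2N}}\sum_{h\in\Z^N}\widehat\psi\Bigl(\frac{Zh}p\Bigr)\Gamma(h),\qquad\Gamma(h):=\sum_{x\bmod p}R_p(F(x))R_p(F(x+h)).
\end{equation}
Since $P^{5/4}D\geq Q^{5/8}\geq X$, only $h$ with $|h|\ll P/Z\leq X/(PD)\leq P^{1/4}$ occur. We claim that $\sum_h|\Gamma(h)|\ll p^{N+1}$ over this range.

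Within a block, let $k_i=\sigma_i(h)$. These integers are $O(p^{1/4})$, so they vanish modulo $p$ only if they are zero. Detecting the linear relation in each block, we have
\begin{equation}
\Gamma(h)=\sideset{}{^*}\sum_{a,a'}\ \prod_{\text{blocks}}\ \frac1p\sum_{b\bmod p}\ \prod_{i=1}^n\ \sum_{\sigma\bmod p}e\Bigl(\frac{a\sigma^3+a'(\sigma+k_i)^3+b\sigma}p\Bigr).
\end{equation}
If $a+a'\not\equiv0$, each innermost sum is at most $2p^{1/2}$. There are $O(p^{N/4})$ choices of $h$, so these terms contribute $O(p^{2+mn/2+N/4})$ in all. The exponent is $31/4$ for $N=7$ and $9$ for $N=8$, and so is at most $N+1$.

If $a+a'\equiv0$, the innermost sum is a Gauss sum of modulus $p^{1/2}$ when $k_i\neq0$. When $k_i=0$, it equals $p$ if $b\equiv0$ and vanishes otherwise. Suppose that exactly $j$ of the $k_i$ in a block are non-zero. For $j<n$, the block contributes at most $p^{n-1-j/2}$, and there are $O(p^{j/4})$ choices for the $k_i$. For $j=n$, it contributes at most $p^{n/2}$, and there are $O(p^{(n-1)/4})$ choices. Summed over its shifts, each block thus contributes $O(p^{n-1})$. There are $m$ blocks and $p-1$ choices of $a$, which proves the claim.

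Summing \cref{eq:diag0} over $p$, we see that the terms with $p=p'$ contribute
\begin{equation}\label{eq:diag}
O(Z^NP^{2-N})=O\bigl(X^{N\eta}Y^{-N}P^{N+2}\bigr)
\end{equation}
to $\mathcal V$.

\paragraph{Conclusion.} We have $X^ND^{6-N}=Y^ND^6$ and $L\gg X^{-\eps}P^4D^2$. Inserting \cref{eq:off,eq:diag} into \cref{eq:CS,eq:Sigma} gives
\begin{equation}
\int_{\mathcal E^c}S\ll X^{N\eta+\eps}D^4\bigl(Y^\kappa+P^{N-2}\bigr).
\end{equation}
As $\eta$ is arbitrary, this proves \cref{eq:key}.

\subsection{The rest of the circle}

We first apply \cref{eq:key} with $(n,m)=(8,1)$. Let $u$ be a smooth, even function of compact support, equal to $1$ on $[-1,1]$. The sum $\tilde f(\alpha,\beta)=\sum_xu(x/X)e(\alpha x^3+\beta x)$ is real, and $f$ is its convolution in $\beta$ with a Dirichlet kernel, whose $L^1$ norm is $O(\log X)$. Hence
\begin{equation}
M_8(\alpha)\ll X^\eps\int_0^1\tilde f(\alpha,\beta)^8\,d\beta=X^\eps S(\alpha),
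\end{equation}
where $W(y)=u(y_1)\cdots u(y_7)u(y_1+\dots+y_7)$ and $S\geq0$. Take $Q=X^{27/16}$ and $D=X^{1/16}$. Then $|\mathcal E|\ll X^{-3/8+\eps}$, and both terms in the bound for $\int_{\mathcal E^c}S$ are $X^{69/16+\eps}$. On what remains of the minor arcs, \cref{eq:point,eq:mom} give
\begin{equation}
\int_{\mnr\cap\mathcal E}M_8\leq\Bigl(\int_{\mnr\cap\mathcal E}M_4\Bigr)^{1/2}\Bigl(\int_\mnr M_{12}\Bigr)^{1/2}\ll X^{(2-3/8)/2+7/2+\eps}=X^{69/16+\eps}.
\end{equation}
Therefore
\begin{equation}\label{eq:M8}
\int_\mnr M_8\ll X^{69/16+\eps}.
\end{equation}
The exponent is $13/3-1/48$. We have not tried to optimize it, since any saving over $13/3$ would do.

Now we take $(n,m)=(5,2)$, with $X=25B$ and $w$ a fixed smooth weight. Since $F_5$ is odd, $|T_w|^2$ is a sum $S$ of the required kind, with $W(y',y'')=w(25y')w(-25y'')$. Take $Q=X^{133/80}$ and $D=X^{1/160}$. Then $|\mathcal E|\ll X^{-13/40+\eps}$, and both terms in the bound for $\int_{\mathcal E^c}S$ are $X^{5-1/160+\eps}$. On $\mnr$, H\"older's inequality gives $M_5^2\leq M_4^{3/2}M_8^{1/2}\ll X^{3+\eps}M_8^{1/2}$. So by \cref{eq:dom,eq:M8},
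\begin{equation}
\int_{\mnr\cap\mathcal E}|T_w|^2\ll X^{3+\eps}|\mathcal E|^{1/2}\Bigl(\int_\mnr M_8\Bigr)^{1/2}\ll X^{3-13/80+69/32+\eps}=X^{5-1/160+\eps}.
\end{equation}
Altogether,
\begin{equation}
\int_\mnr|T_w|^2\ll B^{5-1/160+\eps}.
\end{equation}
This is \cref{eq:goal}, and it proves statement~2 for binary products of $\su_5$. The chiral ones number $(c+o(1))B^5$, while the non-chiral ones number only $O(B^4)$.

\section{More products of $\su_n$ \label{sec:more}}

We now complete the proofs of statements~2 and~3, working down through the values of $\chi$.

\paragraph{The cases with $\chi\geq4$.} These fall into four families. Recall from \cref{eq:point} that $|f|\ll X^{3/4+\eps}$ on $\mnr$.
\begin{enumerate}
\item For $m=1$ and $n\geq9$, \cref{eq:M8,eq:mom} give
\begin{equation}
\int_\mnr M_9\leq\Bigl(\int_\mnr M_8\Bigr)^{3/4}\Bigl(\int_\mnr M_{12}\Bigr)^{1/4}\ll X^{5-1/64+\eps}.
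\end{equation}
Hence $\int_\mnr M_n\ll X^{N-3-1/64-(n-9)/4+\eps}$.
\item For $m\geq2$ and $n\geq5$, we have $M_n\ll X^{3(n-5)/4+\eps}M_5$ and $M_5\ll X^{11/4+\eps}$ on $\mnr$. \Cref{eq:M5} then gives $\int_\mnr M_n^m\ll X^{N-3-(mn-10)/4+\eps}$. This suffices except for $(5,2)$, which we have already treated.
\item For $n=4$ and $m\geq4$, we have $\int_\mnr M_4^m\ll X^{2m+\eps}=X^{N-3-(m-3)+\eps}$.
\item For $n=3$ and $m\geq4$, we use $F_3=3\sigma_1\sigma_2\sigma_3$. In our box this form takes the value zero $O(B)$ times, and any other value $O(B^\eps)$ times by the divisor bound. So $\int_0^1|T_w|^2\ll B^{2+\eps}$. On $\mnr$ we have $T_w\ll B^{3/2+\eps}$ by \cref{eq:Mn}, and so $\int_\mnr|T_w|^m\ll B^{N-3-(m-4)/2+\eps}$.
\end{enumerate}
In view of \cref{eq:dom}, we have proved \cref{eq:goal} in every case but $(3,4)$. Statement~2 follows.

For $(3,4)$, the last estimate shows that the minor arcs contribute $O(B^{5+\eps})$. So do the major arcs, by \cref{eq:Mn,eq:prune}. For the lower bound, note that $F_3(q^1)+F_3(q^2)$ takes $O(B^3)$ values on the $\lfloor B\rfloor^4$ pairs of irreps. By the Cauchy--Schwarz inequality, there are $\gg B^5$ ways of choosing two pairs with the same value. Dualizing the second pair gives an anomaly-free product, and only $O(B^4)$ of these are non-chiral.

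\paragraph{The case $(4,3)$.} For $n=4$ we have
\begin{equation}\label{eq:F4}
F_4(q)=24(q_1+2q_2+q_3)(q_1+q_3)(q_1-q_3).
\end{equation}
Let $w$ be the indicator function of $(0,1]^3$, and write $T_w=T^*+\lfloor B\rfloor^2$, where $T^*$ is the sum over the chiral irreps, namely those with $q_1\neq q_3$. On these $F_4\neq0$, so the divisor bound gives
\begin{equation}\label{eq:Tstar}
\int_0^1|T^*|^2\ll B^{3+\eps}.
\end{equation}
Since $T^*\ll B^{2+\eps}$ on $\mnr$, we have $\int_\mnr|T^*|^3\ll B^{5+\eps}$. On $\maj$ we have $T_w^3-(T^*)^3\ll B^{8+\eps}\Psi^2$, whose integral is $O(B^{5+\eps})$ by \cref{eq:prune}. \Cref{eq:major} now shows that there are $(c+o(1))B^6$ anomaly-free products of three chiral irreps, with $c>0$. All of them are chiral, because three factors cannot be sorted into pairs. Products with exactly one chiral factor are anomalous, and the anomaly-free ones with exactly two number $O(B^{5+\eps})$ by \cref{eq:Tstar}. This proves the entry in the table.

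\paragraph{The case $(8,1)$.} Here we use the pigeonhole principle, in a region where the sum of cubes is unusually small. Fix $\lambda\in(0,1)$ and consider the quadruples
\begin{equation}
x=(t+a+b+c,\ t+a-b-c,\ t-a+b-c,\ t-a-b+c),
\end{equation}
where $t,a,b,c$ are positive integers with $t\leq\lambda B$, with $a,b,c\leq B$, and with $abc\leq\lambda B^3$. Discard the $O(B^3)$ quadruples in which two entries sum to zero. The part of the unit cube with $abc\leq\lambda$ has volume greater than $\frac12\lambda\log^2\lambda$. So for large $B$, the number of quadruples that remain is $K\geq\frac12(\lambda\log\lambda)^2B^4$. On the other hand,
\begin{equation}
\sum_ix_i=4t,\qquad0<\sum_ix_i^3=4t^3+12t(a^2+b^2+c^2)+24abc\leq64\lambda B^3,
\end{equation}
so these two sums take at most $64\lambda^2B^4$ pairs of values. By the Cauchy--Schwarz inequality, there are at least $K(\log\lambda)^2/128$ pairs $(x,y)$ on which both sums agree. Choose $\lambda$ so that this is at least $25K$. Then there are at least $K\gg B^4$ such pairs in which $y$ is not a permutation of $x$.

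For each of them, the eight entries of $(x,-y)$ have vanishing sum and vanishing sum of cubes. With $X=4B$, the number of such octuples having a repeated entry is
\begin{equation}
\ll\int_0^1\!\!\int_0^1|f(2\alpha,2\beta)|\,|f(\alpha,\beta)|^6\,d\alpha\,d\beta\leq\int_0^1M_7\leq\Bigl(\int_0^1M_6\int_0^1M_8\Bigr)^{1/2}\ll B^{11/3+\eps},
\end{equation}
so we may discard these too. Sorting the entries of a remaining octuple and multiplying by $8$ gives the $\sigma_i$ of an anomaly-free irrep with labels at most $8B$. Each irrep arises at most $8!$ times.

Suppose that one of these irreps were self-dual. Its eight distinct entries would then be stable under negation, and so would all be non-zero. Since no two of the $x_i$ sum to zero, every $x_i$ would equal some $y_j$, making $y$ a permutation of $x$. So the irreps are all chiral, and there are $\gg B^4$ of them.

\paragraph{The cases with $\chi\leq2$.} For $(3,1)$ and $(4,1)$, the factorizations of $F_3$ and $F_4$ show that there are no chiral solutions, as is well known \cite{BG}. For $(4,2)$, both factors of a chiral solution must be chiral, so \cref{eq:Tstar} gives the bound. For $(6,1)$, the variety is Segre's cubic, and the chiral irreps lie off its fifteen planes. The number of rational points of height at most $B$ off these planes is $O(B^2(\log B)^5)$ \cite{VW,dlB}. For $(5,1)$ and $(3,2)$, the bound $O(B^{4/3+\eps})$ of \cite{HB97} applies, as explained in \cite{GL2}. Passing from rational points to representations means summing over integer multiples, which preserves these bounds because their exponents exceed one. This completes the proof of statement~3.

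\section{The topology of the ordered region \label{sec:top}}

To prove statement~1, we construct a flow on the ambient positive orthant such that every orbit crosses $V_{n,\otimes m}$ exactly once. It is built from the M\"obius transformations that fix the largest and the smallest of the $\sigma_i$.

Consider first a single factor, with real $\sigma_1>\dots>\sigma_n$ summing to zero. Write $\langle\,\cdot\,\rangle$ for the average over $i$, and put
\begin{equation}
\rho=\langle\sigma^2\rangle^{1/2},\qquad z_i=\sigma_i/\rho,\qquad s=\langle z^3\rangle,
\end{equation}
so that $\langle z\rangle=0$, $\langle z^2\rangle=1$ and $F_n=n\rho^3s$. Put also
\begin{equation}
x_i=\frac{\sigma_i-\sigma_n}{\sigma_1-\sigma_n}\quad(1\leq i\leq n),\qquad y_i=\log\frac{1-x_i}{x_i}\quad(1<i<n).
\end{equation}
We recover $z$ from $x$ by subtracting the mean and dividing by the standard deviation $k>0$ of the $x_i$. So $\rho>0$ and $y_2<\dots<y_{n-1}$ are global co-ordinates, and $s$ depends only on the $y_i$.

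Let the flow be $y_i\mapsto y_i+t$, with $\rho$ fixed. Then $\dot x_i=x_i^2-x_i$ for every $i$, including $i=1$ and $i=n$. It follows that $\dot z_i-kz_i^2$ is an affine function of $z_i$, with coefficients independent of $i$. These coefficients are fixed by the conditions $\langle\dot z\rangle=\langle z\dot z\rangle=0$, which give
\begin{equation}
\dot z_i=k(z_i^2-sz_i-1).
\end{equation}
Using the same two conditions again, we find
\begin{equation}\label{eq:mono}
\dot s=3\langle z^2\dot z\rangle=3k\bigl\langle(z^2-sz-1)^2\bigr\rangle>0.
\end{equation}
The inequality is strict because $n\geq3$ distinct numbers cannot all be roots of one quadratic.\footnote{In statistical language $s$ is the skewness, and the positivity in \cref{eq:mono} is Pearson's inequality between skewness and kurtosis. That convex transformations increase skewness is a theorem of van Zwet \cite{vZ}.} As $t\to+\infty$ we have $x\to(1,0,\dots,0)$, and as $t\to-\infty$ we have $x\to(1,\dots,1,0)$. So $s$ increases from $-(n-2)/\sqrt{n-1}$ to $(n-2)/\sqrt{n-1}$.

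Now take $m$ factors, and fix the overall scale by requiring $\rho_1+\dots+\rho_m=1$. Let the flow act on all the factors at once. The ordered region is the zero set of $\sum_j\rho_j^3s_j$. Along every orbit, this function has positive derivative and passes from negative to positive values. It therefore has exactly one zero, which depends smoothly on the orbit by the implicit function theorem.

Every orbit also meets, exactly once, the slice on which the first factor has $y_2=0$. So the ordered region is the graph of a smooth function on this slice. The slice has the following unconstrained real co-ordinates: the $m-1$ logarithms of the ratios $\rho_j/\rho_1$, the values of $y_2$ in the other $m-1$ factors, and the $m(n-3)$ logarithms of the gaps $y_{i+1}-y_i$. There are $m(n-1)-2$ of these, so the ordered region is diffeomorphic to $\R^{N-2}$. This proves statement~1, and with it the conjecture of \cite{GL2}.

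\section{Phenomenology \label{sec:pheno}}

For the model builder, the lesson is that once $\chi\geq4$, chirality need not be imposed separately from anomaly cancellation. An anomaly-free product chosen at random, from among those with labels below a large bound, is almost certainly chiral. This applies to products of four or more irreps of the colour algebra $\su_3$, to products of two or more irreps of the grand unified algebra $\su_5$, and to single irreps of $\su_n$ for every $n\geq9$. The two examples in which rarity was established in \cite{GL2} are the two smallest varieties that have any chiral solutions, and they are not typical.

These statements are asymptotic, and they concern representations with large labels. They give no information about the small representations that lead to asymptotically-free theories, such as the $\su_7$ example discussed in \cite{GL2}, which must still be sought individually.

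Some mathematical questions also remain. We have no asymptotic formula for $(3,4)$ or for $(8,1)$, and we have not improved the known bounds for the two cubic surfaces. Finally, we cannot decide whether chiral products are rare for $(3,3)$ and $(7,1)$. Both varieties are smooth cubic fourfolds, for which Manin's conjecture predicts that the chiral solutions, like the non-chiral ones, have order $B^3$. If that is so, then chiral anomaly-free products are rare precisely when $\chi\leq2$.

\end{document}
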